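\documentclass[a4paper,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\bar{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Non-congruence ideals of the Goldman Lie algebra via the Turaev cobracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

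\begin{document}

\begin{abstract}
For a closed surface of genus at least two, the trace maps to the $GL_n$-character varieties give a descending chain of ideals in the Goldman Lie algebra. We show that this chain does not control the other ideals. The Goldman Lie algebra maps onto the tensor product of its simple homological quotient with a polynomial ring in countably many variables. Hence its lattice of ideals contains that of the polynomial ring, and its prime ideals fail the ascending chain condition. We also find, inside the kernel of every trace map, a non-central ideal whose quotient has exponential growth modulo its center. The proofs use the Turaev cobracket and integration over unitary moduli spaces.
\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper, $\Sigma$ is a closed connected oriented surface of genus at least two and $K$ is a field of characteristic zero. We write $\pi$ for the fundamental group of $\Sigma$, $H$ for $H_1(\Sigma;\Z)$, and $\hat\pi$ for the set of conjugacy classes of $\pi$, viewed as oriented loops up to free homotopy.

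Goldman \cite{Goldman} made the vector space $\g=K\hat\pi$ into a Lie algebra by joining two loops at each of their crossings. His motivation was the Poisson geometry of character varieties, and that geometry supplies ideals. Put
\[
\kk_n=\{x\in\g \mid \tr\rho(x)=0 \text{ for all } \rho\colon\pi\to GL_n(\overline K)\}.
\]

\begin{thm}[Goldman {\cite[Sections 3 and 5]{Goldman}}]\label{Goldman}
Taking traces defines a Lie algebra homomorphism from $\g$ to the Poisson algebra of the $GL_n$-character variety of $\Sigma$. In particular, $\kk_1\supset\kk_2\supset\cdots$ are ideals of $\g$.
\end{thm}

Etingof \cite{Etingof} used these homomorphisms to prove that the center of $\g$ is spanned by the constant loop $\one$. Das and Kabiraj \cite{DK} proved that no $\kk_n$ is zero. The quotient $\g/\kk_1$ is the homological Goldman Lie algebra, all of whose ideals were found by Toda \cite{Toda}. For a closed surface there are finitely many. Modulo its center, $\g/\kk_1$ is the simple Lie algebra
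\[
\h=\bigoplus_{h\in H\setminus\{0\}}Ke_h,\qquad [e_h,e_k]=(h\cdot k)\,e_{h+k},
\]
where $h\cdot k$ is the intersection number and $e_0=0$. We denote the projection by $\ab\colon\g\to\h$. It sends a loop $w$ with homology class $[w]$ to $e_{[w]}$.

The problem of describing the ideals of $\g$ itself was taken up by Nguyen \cite{Nguyen}, who pulled ideals back from homology and exhibited a further infinite chain. To our knowledge, no general description is known. By analogy with arithmetic groups, we call an ideal of $\g$ a \emph{congruence ideal} if it contains some term of the derived series of some $\kk_n$. We allow the derived series so that ideals such as $[\g,\g]$ and $[\g,\kk_n]$ count as congruence ideals. It is then natural to ask:
\begin{center}
\emph{Is every non-central ideal of $\g$ a congruence ideal?}
\end{center}
We have not seen the question in print in this form. A positive answer would reduce the study of quotients of $\g$, up to solvable extensions, to character varieties. Our first theorem shows that the answer is negative, and it determines an entire interval in the lattice of ideals.

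\begin{thm}[Theorem \ref{Current2}]\label{Current1}
Let $R=K[s_1,s_2,\dots]$. There is a surjective homomorphism of Lie algebras
\[
\Phi\colon\g\longrightarrow R\otimes\h
\]
with the following properties.
\begin{enumerate}
\item $\Phi(w)=1\otimes e_{[w]}$ for every simple closed curve $w$.
\item The map $\fa\mapsto\Phi^{-1}(\fa\otimes\h)$ is a lattice isomorphism from the ideals of $R$ to the ideals of $\g$ containing $\ker\Phi$.
\item The ideal $\ker\Phi$ is non-central and is not a congruence ideal.
\end{enumerate}
\end{thm}

Thus a classification of the ideals of $\g$ would include a classification of the ideals of $R$. Recall that an ideal is \emph{prime} if the quotient is nonzero and no two of its nonzero ideals commute.

\begin{cor}[Corollary \ref{Cor2}]\label{Cor1}
\leavevmode
\begin{enumerate}
\item For every countably generated commutative unital $K$-algebra $B$, the Lie algebra $B\otimes\h$ is a quotient of $\g$.
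\item The set of all subsets of $\N$, ordered by inclusion, embeds in the ordered set of prime ideals of $\g$. In particular, the prime ideals fail the ascending chain condition.
\item If $K$ is uncountable, then $\g$ has a maximal ideal, with quotient $\h$, that is not a congruence ideal.
\end{enumerate}
\end{cor}

We next turn to the size of quotients. Fix a finite generating set of $\pi$. For an ideal $I$, let $d_I(L)$ be the dimension of the span of the loops of word length at most $L$ in the quotient of $\g/I$ by its center. The function $d_{\kk_n}$ is bounded by a polynomial, because the trace of a word of length $L$ has degree at most $L$ in the matrix entries of the generators and their inverses. Our second theorem gives proper quotients that are much larger. In it, $\delta$ denotes the cobracket of Turaev \cite{Turaev}.

\begin{thm}[Theorem \ref{Growth2}]\label{Growth1}
Let $I$ be an ideal of $\g$ generated by elements $z$ with $\delta(z)=0$ and $\ab(z)=0$. Then $I$ is not a congruence ideal, and there is $\lambda>1$ such that $d_I(L)\ge\lambda^L$ for all large $L$. For every $n$, the ideal $\kk_n$ contains a non-central ideal of this kind.
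\end{thm}

For example, one may take as generators all separating simple closed curves and all differences of homologous simple closed curves. The corresponding twists generate the Torelli group \cite{Powell}. In contrast, Theorem \ref{Growth1} says that these elements are very far from generating $\ker(\ab)$ as an ideal.

We now outline the proofs. In any Lie bialgebra, contracting the cobracket with a linear map that kills all brackets gives a derivation. For loops, this standard construction lowers the number of self-intersections, so the derivation can be exponentiated. We apply it to a linear map $\tau$ with infinite-dimensional image, regard that image as the space of linear forms in $R$, and compose the exponential with $\ab$. This defines $\Phi$. To obtain enough linear maps, we integrate traces over unitary moduli spaces and tell the integrals apart by the Amitsur--Levitzki identity. That identity was used in \cite{DK} to produce elements of $\kk_n$.

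The main point is the surjectivity of $\Phi$. We close a path $p$ in a subsurface in two ways that differ by one crossing. The two resulting coefficients in $R$ differ by $\pm\tau(p)$ plus a polynomial in the values of $\tau$ on shorter words. An induction on length then puts every variable in the image.

For Theorem \ref{Growth1}, we show that $I$ is also a coideal. Therefore every functional built from $\delta$ and homology classes vanishes on $I$. We construct $2^{m-1}$ loops of length $O(m)$, shaped like chains with $m$ lobes, and functionals of this kind that read off the lobes one at a time.

\tableofcontents

\section{Preliminaries on the Goldman--Turaev Lie bialgebra and trace functions}

This section collects the properties of $\g$ and $\h$ that we need, and constructs linear forms on $\g$ that vanish on brackets.

\subsection{The bracket and the cobracket}

The class in $\hat\pi$ of $p\in\pi$ is written $|p|$, and this notation is extended linearly to $K\pi$. For loops $x,y$ in general position,
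\[
[x,y]=\sum_{P\in x\cap y}\varepsilon_P\,|x_Py_P|,
\]
where $\varepsilon_P$ is the sign of the crossing and $x_P,y_P$ are the loops based at $P$. The element $\one$ is central, and we put $\gb=\g/K\one$. Both $\g$ and $\gb$ are graded by $H$.

A double point $P$ of a generic loop $w$ cuts it into two loops $w'_P$ and $w''_P$. We order them so that their initial tangent vectors form a positive basis. Turaev \cite{Turaev} proved that
\[
\delta(w)=\sum_P\bigl(w'_P\otimes w''_P-w''_P\otimes w'_P\bigr)
\]
gives a well-defined map $\delta\colon\gb\to\gb\otimes\gb$ satisfying
\begin{equation}\label{cocycle}
\delta[x,y]=x\cdot\delta(y)-y\cdot\delta(x),
\end{equation}
where $x$ acts by $\ad x\otimes1+1\otimes\ad x$. We apply $\delta$ to elements of $\g$ through the projection to $\gb$. By \eqref{cocycle}, $\ker\delta$ is a Lie subalgebra.

It contains every power $c^m$, $m\ge1$, of a simple closed curve $c$ (compare \cite{Chas}). Indeed, the usual spiral representative gives
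\[
\delta(c^m)=\pm\sum_{j=1}^{m-1}\bigl(c^j\otimes c^{m-j}-c^{m-j}\otimes c^j\bigr)=0.
\]

We fix a one-holed torus $S\subset\Sigma$. Its fundamental group $F$ is free on two simple loops $\alpha,\beta$ that cross once. There is a retraction $\pi\to F$: in a standard presentation with $(a_1,b_1)=(\alpha,\beta)$, send $(a_2,b_2)$ to $(\beta,\alpha)$ and the remaining generators to $1$.

\subsection{Current algebras of the homological quotient}

Since the intersection form is nondegenerate, we have the following fact.
\begin{itemize}
\item[$(*)$] For nonzero $h,h'\in H$ there is $k\in H$ with $h\cdot k\ne0$ and $h'\cdot k\ne0$.
\end{itemize}
For $B=K$, the next lemma is the simplicity of $\h$, which follows from \cite{Toda}.

\begin{lemma}\label{currentideals}
Let $B$ be a commutative unital $K$-algebra. The ideals of the $K$-Lie algebra $B\otimes\h$ are the spaces $\fa\otimes\h$, where $\fa$ is an ideal of $B$. Moreover $[\fa\otimes\h,\fb\otimes\h]=\fa\fb\otimes\h$.
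\end{lemma}

\begin{proof}
Let $N$ be an ideal and $x\in N$. We show that $N$ contains the homogeneous components of $x$, by induction on their number. We may assume that there are at least two. The operator $\ad(e_{-k})\ad(e_k)$ multiplies the component of degree $h$ by $-(k\cdot h)^2$.

Suppose that two of the degrees, $h$ and $h'$, are not proportional. Choose $k$ with $k\cdot h'=0\ne k\cdot h$. The induction hypothesis applies to $\ad(e_{-k})\ad(e_k)x$, so the component of degree $h$ of $x$ lies in $N$. We subtract it and use the induction hypothesis again.

If all the degrees are proportional, choose $k$ having nonzero intersection with them. Then $[e_k,x]$ has as many components as $x$ and falls under the previous case. Applying $\ad(e_{-k})$ to its components recovers those of $x$ up to nonzero scalars.

Hence $N=\bigoplus_h\fa_h\otimes e_h$ for subspaces $\fa_h\subset B$. If $h\cdot h'\neq0$, bracketing with $B\otimes e_{h'-h}$ gives $B\fa_h\subset\fa_{h'}$. By $(*)$, all the $\fa_h$ equal a single ideal of $B$. The converse is clear. The last assertion holds because $\h$ is simple and non-abelian, so that $[\h,\h]=\h$.
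\end{proof}

\subsection{Integrals of trace functions}

Let $M_n$ be the manifold of conjugacy classes of irreducible representations $\pi\to U(n)$. We use two known facts about it.

First, $\Hom(\pi,U(n))$ is the zero level of the moment map of a Hamiltonian $U(n)$-manifold, the extended moduli space, to which the matrices of the generators of $\pi$ extend smoothly and equivariantly \cite{Huebschmann,Jeffrey}. The reduced space is a stratified symplectic space in the sense of \cite{SL}. It contains $M_n$ as a stratum, and $M_n$ has finite symplectic volume \cite[Theorems 7.1 and 7.2]{Huebschmann}.

Second, the functions $\tr_x\colon[\rho]\mapsto\tr\rho(x)$ on $M_n$ satisfy $\{\tr_x,\tr_y\}=\tr_{[x,y]}$ when the symplectic form is suitably normalized. This is Goldman's formula \cite{Goldman}, restricted to the real form $U(n)$ of $GL_n(\C)$.

For $x\in\C\hat\pi$, put
\[
W_n(x)=\int_{M_n}\tr_x\,d\mathrm{vol}.
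\]

\begin{lemma}\label{Wilson}
We have $W_n([x,y])=0$ for all $x,y\in\C\hat\pi$.
\end{lemma}

\begin{proof}
Let $f$ be the real or imaginary part of $\tr_x$. It extends to a smooth invariant function on the extended moduli space. The Hamiltonian flow of the extension preserves the zero level, which is compact, so the flow is complete there. It is equivariant, so it preserves irreducibility. Hence the Hamiltonian flow $\varphi_t$ of $f$ on $M_n$ is complete.

This flow preserves the volume, so $\int\tr_y\circ\varphi_t\,d\mathrm{vol}$ does not depend on $t$. The function $\{f,\tr_y\}$ is a linear combination of traces of loops and is therefore bounded. As the volume is finite, we may differentiate under the integral sign. We obtain $\int\{f,\tr_y\}\,d\mathrm{vol}=0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{independent}
There are elements $p_1,p_2,\ldots\in\Z F$, each a linear combination of null-homologous elements of $F$, such that
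\begin{enumerate}
\item $\rho(p_n)=0$ for every representation $\rho$ of dimension at most $n$ over any field;
\item the classes of $|p_1|,|p_2|,\dots$ in $\gb/[\gb,\gb]$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The standard polynomial
\[
\mathrm{St}_{2n}=\sum_{\sigma\in\mathfrak S_{2n}}\operatorname{sgn}(\sigma)X_{\sigma(1)}\cdots X_{\sigma(2n)}
\]
vanishes on matrices of size at most $n$, but not on matrices of size $n+1$ \cite{AL}. Choose an irreducible representation $\rho_0\colon F\to U(n+1)$. By Burnside's theorem, $\rho_0(F)$ spans the full matrix algebra. Hence there are $g_1,\dots,g_{2n}\in F$ such that $y_n=\mathrm{St}_{2n}(g_1,\dots,g_{2n})$ satisfies $\rho_0(y_n)\ne0$.

Let $p_n=y_ny_n^*$, where $*$ is the linear extension of $g\mapsto g^{-1}$. All the monomials of $y_n$ are homologous, so those of $p_n$ are null-homologous. Property (1) is clear, and it gives $W_m(|p_n|)=0$ for $m\le n$.

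On $M_{n+1}$, the trace of $p_n$ is the squared Hilbert--Schmidt norm of $\rho(y_n)$. It is continuous and nonnegative, and it is positive at the pullback of $\rho_0$ under the retraction $\pi\to F$. Thus $W_{n+1}(|p_n|)>0$.

Since $\gb/[\gb,\gb]$ is defined over $\Q$, it suffices to prove (2) for $K=\Q$. Suppose that $c_0\one+\sum_nc_n|p_n|$ is a sum of brackets. We apply $W_1,W_2,W_3,\dots$ in turn. By Lemma \ref{Wilson} and $W_1(\one)>0$, we find $c_0=0$, $c_1=0$, $c_2=0$, and so on.
\end{proof}

\section{A quotient with polynomial coefficients}

\subsection{A derivation induced by the abelianization}

The space $Q=\gb/[\gb,\gb]$ is graded by $H$. Let $V\subset Q$ be spanned by the classes of the null-homologous loops in $S$. By Lemma \ref{independent}, $V$ has countably infinite dimension, so we may identify its symmetric algebra with $R=K[s_1,s_2,\dots]$.

Choose a linear projection $Q\to V$ that kills all the components of nonzero degree, and let
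\[
\tau\colon\gb\to V\subset R
\]
be its composition with $\gb\to Q$. Then $\tau$ vanishes on brackets and on loops of nonzero homology class. For $p\in F$ we abbreviate $\tau(|p|)$ to $\tau(p)$. These elements span $V$, and $\tau(1)=0$.

Let $D$ be the $R$-linear endomorphism of $R\otimes\gb$ given on $\gb$ by $D=(\tau\otimes1)\circ\delta$.

\begin{lemma}\label{derivation}
The map $D$ is a locally nilpotent derivation that preserves the grading by $H$.
\end{lemma}

\begin{proof}
We apply $\tau\otimes1$ to \eqref{cocycle}. Since $\tau$ kills brackets, we get $D[x,y]=[x,Dy]-[y,Dx]$.

If a generic loop $w$ has $k$ double points, then each of the loops $w'_P,w''_P$ has fewer than $k$. Hence $D^{k+1}w=0$. Finally, $[w'_P]+[w''_P]=[w]$, and $\tau$ is supported in degree zero.
\end{proof}

Consequently $\exp D$ is an automorphism of $R\otimes\gb$. We define $\Phi$ to be the composite homomorphism
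\[
\g\longrightarrow\gb\subset R\otimes\gb\xrightarrow{\ \exp D\ }R\otimes\gb\xrightarrow{\ 1\otimes\ab\ }R\otimes\h .
\]
It preserves the grading. For $x$ homogeneous of degree $h\ne0$, we define $r(x)\in R$ by $\Phi(x)=r(x)\otimes e_h$. We also note that
\begin{equation}\label{primitive}
\Phi(z)=1\otimes\ab(z)\quad\text{whenever }\delta(z)=0.
\end{equation}

\begin{ex}
Let $w$ be a figure-eight loop whose lobes are $\partial S$ and a non-separating simple closed curve $c$ outside $S$. Then $Dw=\pm\tau(\partial S)\otimes c$ and $Dc=0$. Hence
\[
r(w)=1\pm\tau(\partial S),\qquad r(c)=1 .
\]
We claim that $\tau(\partial S)\ne0$. Otherwise $\partial S-t\one$ would be a sum of brackets for some $t\in\Q$. Applying $W_1$ gives $t=1$. But $W_2(\partial S-\one)\ne0$, because the real part of the trace of $\partial S$ is at most $2$ on $M_2$ and is not identically $2$. So $\Phi$ distinguishes the homologous loops $w$ and $c$.
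\end{ex}

\subsection{Two ways of closing a path}

We view $S$ as a disk $\Delta$ with two bands attached, one for $\alpha$ and one for $\beta$. Choose two points $*_0,*_1$ on the same arc of $\partial\Delta\cap\partial S$. Collapsing $\Delta$ identifies the homotopy classes of paths in $S$ from $*_0$ to $*_1$ with the elements of $F$.

Let $p=x_1\cdots x_\ell$ be a reduced word, and write $\ell(p)=\ell$. We fix a generic path $\gamma_p$ from $*_0$ to $*_1$ that represents $p$. It runs through the bands along $\ell$ disjoint strands and crosses $\Delta$ along $\ell+1$ chords, numbered from $0$ to $\ell$.

Every double point $P$ of $\gamma_p$ is a crossing of two chords, say the $i$-th and the $j$-th with $i<j$. It cuts off a loop representing $p'_P$ and leaves a path representing $p''_P$, where
\[
p'_P=x_{i+1}\cdots x_j,\qquad p''_P=x_1\cdots x_i\,x_{j+1}\cdots x_\ell .
\]
In particular,
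\begin{equation}\label{lengths}
\ell(p'_P)+\ell(p''_P)\le\ell(p),\qquad\ell(p''_P)<\ell(p).
\end{equation}
Put $\varepsilon_P=1$ if the loop that is cut off comes first in the ordering used to define $\delta$, and $\varepsilon_P=-1$ otherwise. We define an $R$-linear endomorphism $\mu$ of the group ring $RF$ by
\[
\mu(p)=\sum_P\varepsilon_P\,\tau(p'_P)\,p''_P .
\]
It is locally nilpotent by \eqref{lengths}, and $\mu(1)=0$. We extend $\tau$ to an $R$-linear map $RF\to R$.

The complement of $S$ has positive genus, so it contains a non-separating simple arc $\sigma$ from $*_1$ to $*_0$. Let $\sigma'$ be obtained from the reverse of $\sigma$ by making its two ends cross once in an outer collar of $\partial S$. Then $\sigma'$ also runs from $*_1$ to $*_0$. Its only double point cuts off a non-separating simple closed curve, and the arc that remains is homotopic to the short boundary arc from $*_1$ to $*_0$. We put
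\[
u(p)=|\gamma_p\sigma|,\qquad v(p)=|\gamma_p\sigma'|,
\]
and extend $u$ and $v$ linearly. The homology classes of $u(p)$ and $v(p)$ are $[p]+h_0$ and $[p]-h_0$, for a fixed class $h_0\notin H_1(S;\Z)$. Thus they are nonzero.

\begin{lemma}\label{closing}
There is a sign $\varepsilon$ such that, for every $p\in F$,
\begin{equation}\label{difference}
r(v(p))-r(u(p))=\varepsilon\sum_{k\ge1}\frac1{k!}\,\tau(\mu^{k-1}p).
\end{equation}
\end{lemma}

\begin{proof}
The double points of $\gamma_p\sigma$ are those of $\gamma_p$. The point $P$ cuts this loop into $|p'_P|$ and $u(p''_P)$. The map $\tau$ kills the second of these, since its homology class is nonzero. Therefore
\[
Du(p)=u(\mu p).
\]
The same computation applies to $\gamma_p\sigma'$, which has one more double point. That point cuts the loop into $|p|$ and a simple closed curve homotopic to $v(1)$, and its sign $\varepsilon$ does not depend on $p$. Therefore
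\[
Dv(p)=v(\nu p),\qquad\text{where}\quad\nu p=\mu p+\varepsilon\,\tau(p)\,1 .
\]
Since $\mu(1)=0$ and $\tau(1)=0$, induction gives
\[
\nu^kp=\mu^kp+\varepsilon\,\tau(\mu^{k-1}p)\,1\qquad(k\ge1).
\]

Let $\eta\colon RF\to R$ be the augmentation. All the group elements that occur in $\mu^kp$ or $\nu^kp$ are homologous to $p$. Hence $r(u(p))=\eta(e^{\mu}p)$ and $r(v(p))=\eta(e^{\nu}p)$. Subtracting gives \eqref{difference}.
\end{proof}

\subsection{Key results}

We first show that the image of $\Phi$ is a current algebra, and then identify its ring of coefficients.

\begin{lemma}\label{subalgebra}
There is a unital subalgebra $R'\subset R$ such that $\Phi(\g)=R'\otimes\h$.
\end{lemma}

\begin{proof}
Since $\Phi$ preserves the grading, $\Phi(\g)=\bigoplus_{h\ne0}R_h\otimes e_h$ for subspaces $R_h\subset R$. Since the image is a subalgebra,
\begin{equation}\label{product}
R_hR_k\subset R_{h+k}\quad\text{if }h\cdot k\ne0.
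\end{equation}

A primitive class $h$ is represented by a simple closed curve, so $1\in R_h$ by \eqref{primitive}. Any nonzero class is the sum of two primitive classes with nonzero intersection. Indeed, if $h$ is primitive and $h\cdot k=1$, then $mh=(mh+k)+(-k)$. Hence $1\in R_h$ for all $h\ne0$.

Now \eqref{product}, with $k=h'-h$, gives $R_h\subset R_{h'}$ whenever $h\cdot h'\ne0$. By $(*)$, all the $R_h$ equal a single subspace $R'$. It is a subalgebra by \eqref{product}.
\end{proof}

\begin{lemma}\label{onto}
We have $R'=R$.
\end{lemma}

\begin{proof}
We prove that $\tau(p)\in R'$ for all $p\in F$, by induction on $\ell(p)$. The case $p=1$ is trivial.

The left side of \eqref{difference} lies in $R'$. The term $k=1$ on the right side is $\varepsilon\tau(p)$. For $k\ge2$, it follows from \eqref{lengths} that $\tau(\mu^{k-1}p)$ is an integral linear combination of products
\[
\tau(q_1)\cdots\tau(q_k),\qquad q_i\in F,\quad\ell(q_1)+\dots+\ell(q_k)\le\ell(p).
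\]
Such a product vanishes if some $q_i$ is trivial. Otherwise every $q_i$ is shorter than $p$, and the product lies in $R'$ by the induction hypothesis. Hence $\tau(p)\in R'$.

The elements $\tau(p)$ span $V$, which generates $R$.
\end{proof}

\begin{lemma}\label{notkilled}
For every $n$, there is a nonzero ideal $\fa_n\subset R$ such that $\Phi(\kk_n)=\fa_n\otimes\h$.
\end{lemma}

\begin{proof}
By Lemmas \ref{subalgebra} and \ref{onto}, $\Phi$ is surjective, so $\Phi(\kk_n)$ is an ideal. By Lemma \ref{currentideals}, it has the form $\fa_n\otimes\h$.

Take $p_n$ from Lemma \ref{independent}. There are fixed $g,g'\in\pi$ with $u(p_n)=|p_ng|$ and $v(p_n)=|p_ng'|$. Thus both elements lie in $\kk_n$. They are homogeneous, so $r(u(p_n))$ and $r(v(p_n))$ are defined and belong to $\fa_n$.

By linearity, \eqref{difference} holds for $p_n$. Its $k$-th term is a homogeneous polynomial of degree $k$. The linear term is $\varepsilon\tau(p_n)$, which is nonzero by Lemma \ref{independent}(2). Hence $\fa_n\ne0$.
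\end{proof}

\subsection{Proof of Theorem \ref{Current1} and Corollary \ref{Cor1}}

\begin{thm}[Theorem \ref{Current1}]\label{Current2}
The homomorphism $\Phi\colon\g\to R\otimes\h$ is surjective and has the following properties.
\begin{enumerate}
\item $\Phi(w)=1\otimes e_{[w]}$ for every simple closed curve $w$.
\item The map $\fa\mapsto\Phi^{-1}(\fa\otimes\h)$ is a lattice isomorphism from the ideals of $R$ to the ideals of $\g$ containing $\ker\Phi$.
\item The ideal $\ker\Phi$ is non-central and is not a congruence ideal.
\end{enumerate}
\end{thm}

\begin{proof}
Surjectivity follows from Lemmas \ref{subalgebra} and \ref{onto}. Assertion (1) is a case of \eqref{primitive}, and (2) follows from Lemma \ref{currentideals}.

The kernel contains $\partial S$, which is not central, since the center of $\g$ is $K\one$ \cite{Etingof}. By Lemmas \ref{notkilled} and \ref{currentideals}, $\Phi$ maps the $j$-th derived algebra of $\kk_n$ onto $\fa_n^{2^j}\otimes\h$. This is nonzero because $R$ is a domain. This proves (3).
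\end{proof}

\begin{cor}[Corollary \ref{Cor1}]\label{Cor2}
\leavevmode
\begin{enumerate}
\item For every countably generated commutative unital $K$-algebra $B$, the Lie algebra $B\otimes\h$ is a quotient of $\g$.
\item The set of all subsets of $\N$, ordered by inclusion, embeds in the ordered set of prime ideals of $\g$.
\item If $K$ is uncountable, then $\g$ has a maximal ideal, with quotient $\h$, that is not a congruence ideal.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion (1) holds because $B$ is a quotient of $R$. If $\fa\subset R$ is prime, then $\Phi^{-1}(\fa\otimes\h)$ is prime by Lemma \ref{currentideals}. The prime ideals generated by subsets of the variables give (2).

For (3), pick a nonzero $f_n\in\fa_n$ for each $n$. Choose $c_1,c_2,\ldots\in K$ successively, so that substituting $s_1=c_1,\dots,s_i=c_i$ turns no $f_n$ into the zero polynomial. Each step excludes only countably many values. Each $f_n$ involves finitely many variables, so $f_n(c_1,c_2,\dots)\ne0$.

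Evaluating $\Phi$ at this point gives a homomorphism $\g\to\h$ that maps every $\kk_n$ onto $\h$. Since $\h$ is perfect, it maps every derived algebra of $\kk_n$ onto $\h$ as well. Its kernel is the required ideal.
\end{proof}

\section{Quotients of exponential growth}

In this section, $I$ is an ideal of $\g$ generated by elements of $\ker\delta\cap\ker(\ab)$, and $\bar I$ is its image in $\gb$.

For $h\in H\setminus\{0\}$, let $\xi_h\colon\gb\to K$ take the value $1$ on the loops of class $h$ and $0$ on all other loops. These functionals are the coordinates of $\ab$, so they vanish on $\bar I$. Put
\[
T_h=(1\otimes\xi_h)\circ\delta\colon\gb\to\gb .
\]

\begin{lemma}\label{coideal}
We have $\delta(\bar I)\subset\bar I\otimes\gb+\gb\otimes\bar I$. In particular, $T_h(\bar I)\subset\bar I$ for all $h\ne0$.
\end{lemma}

\begin{proof}
Let $E=\bar I\otimes\gb+\gb\otimes\bar I$, and let $N$ be the set of $x\in\bar I$ with $\delta(x)\in E$. Take $x\in N$ and $y\in\gb$. Then $y\cdot\delta(x)\in E$ because $E$ is a submodule, and $x\cdot\delta(y)\in E$ because $x\in\bar I$. By \eqref{cocycle}, $[x,y]\in N$. Thus $N$ is an ideal containing the generators of $\bar I$, and $N=\bar I$.

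The last assertion follows because $\xi_h(\bar I)=0$.
\end{proof}

We now construct the loops on which these operators will be tested. Choose simple closed curves $c,c^*$ outside $S$ that cross once. Let $\widetilde\Sigma$ be the infinite cyclic cover to which a loop lifts exactly when its algebraic intersection with $c^*$ is zero.

Join a thin annulus around $c$ to $S$ by a band. The preimage of the union in $\widetilde\Sigma$ consists of a strip $\mathbb R\times[-1,1]$ and disjoint copies $S_j$ of $S$, for $j\in\Z$. The deck group acts on the strip by integer translations, and $S_j$ is attached by a band to the upper edge near $(j-\frac12,1)$.

Consider the loop that runs from $(0,0)$ to $(m,0)$ along $y=\frac12\sin\pi x$ and returns along $y=-\frac12\sin\pi x$. Its double points $(1,0),\dots,(m-1,0)$ divide it into $m$ simple loops, which we call its \emph{lobes}. For each $j$, we push the top of the $j$-th lobe through the $j$-th band and let it follow a simple arc in $S_j$. This creates no new double points. We call the projection of the result to $\Sigma$ a \emph{chain}.

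Write $A=[\alpha]$ and $B=[\beta]$. Cutting $S$ along $\alpha$ gives a pair of pants, and an arc may encircle either of the two copies of $\alpha$. Hence we can give any lobe the class $A$ or the class $-A$, as we wish, with an arc disjoint from $\alpha$. We can also give it the class $B$, with an arc that crosses $\alpha$ once, by approaching $\beta$ from the appropriate side. We fix such arcs once and for all, for each of the two orientations that a lobe can have.

For $\epsilon=(\epsilon_2,\dots,\epsilon_m)\in\{\pm1\}^{m-1}$, let $w_\epsilon$ be the chain whose lobes have the classes
\[
B,\ \epsilon_2A,\ \dots,\ \epsilon_mA .
\]
It is assembled from $O(m)$ arcs taken from a fixed finite list. So its word length is at most $Cm$, for a constant $C$ independent of $m$ and $\epsilon$.

\begin{lemma}\label{chains}
Let $m\ge2$ and $\epsilon,\epsilon'\in\{\pm1\}^{m-1}$. Then
\[
\xi_{A+B}\,T_{\epsilon'_2A}\cdots T_{\epsilon'_mA}\,[\alpha,w_\epsilon]=
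\begin{cases}\pm1&\text{if }\epsilon'=\epsilon,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The loop $w_\epsilon$ crosses $\alpha$ exactly once, in its first lobe. Smoothing that crossing turns the arc in $S_1$ into another simple arc. Hence $[\alpha,w_\epsilon]=\pm C_m$, where $C_m$ is a chain whose lobes have the classes $A+B,\epsilon_2A,\dots,\epsilon_mA$.

Let $C_k$ be the loop formed by the first $k$ lobes of $C_m$, and let $C_{j,k}$ be the loop formed by the lobes $j+1,\dots,k$. We compute $T_hC_k$ for $h=\pm A$. Perturb $C_k$ slightly so that it is generic in $\Sigma$. Its double points are of two kinds.

If a double point does not come from a double point of the lift, then both loops at that point have nonzero algebraic intersection with $c^*$. So $\xi_h$ vanishes on both.

The other double points are the images of the points $(j,0)$ with $0<j<k$. The $j$-th one cuts $C_k$ into $C_j$ and $C_{j,k}$. The class of $C_j$ lies in $B+\Z A$, so $\xi_h(C_j)=0$. Therefore
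\[
T_hC_k=\sum_{j=1}^{k-1}\pm\,\xi_h(C_{j,k})\,C_j .
\]

Each operator thus removes at least one lobe, and $T_hC_1=0$. When $m-1$ operators are applied to $C_m$, a term can survive only if exactly one lobe is removed at every step. The coefficient for removing the $k$-th lobe is $\pm\xi_{\epsilon'_kA}(C_{k-1,k})$, which is $\pm1$ if $\epsilon'_k=\epsilon_k$ and $0$ otherwise. Finally, $\xi_{A+B}(C_1)=1$.
\end{proof}

It remains to find generators that lie arbitrarily deep in the chain $(\kk_n)$.

\begin{lemma}\label{deep}
For every $n\ge1$, there is a non-central element $z_n\in\kk_n$ with $\delta(z_n)=0$.
\end{lemma}

\begin{proof}
Put $k=n+1$, and define a linear map $Y\colon K[t_1,\dots,t_k]\to\g$ by
\[
Y(t_1^{m_1}\cdots t_k^{m_k})=|\alpha^{m_1}\beta\,\alpha^{m_2}\beta\cdots\alpha^{m_k}\beta| .
\]
The curve $\alpha$ crosses such a loop once for each letter $\beta$, always with the same sign. Hence, for $m\ge1$,
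\begin{equation}\label{powersum}
[\alpha^m,Y(f)]=\pm m\,Y\bigl((t_1^m+\dots+t_k^m)f\bigr).
\end{equation}
Let $\Theta=\prod_{i<j}(t_i-t_j)^2$ and $z_n=Y(t_1\Theta)$.

The loop $Y(t_1)=|\alpha\beta^k|$ is simple, and $\Theta$ is a polynomial in the power sums. By \eqref{powersum}, $z_n$ lies in the Lie subalgebra generated by $|\alpha\beta^k|$ and the powers of $\alpha$. So $\delta(z_n)=0$.

Suppose that $\alpha$ is represented by a diagonal $n\times n$ matrix with entries $\lambda_1,\dots,\lambda_n$, and $\beta$ by a matrix $(b_{ij})$. Then the trace of $Y(f)$ is
\[
\sum_{i_1,\dots,i_k}f(\lambda_{i_1},\dots,\lambda_{i_k})\,b_{i_1i_2}b_{i_2i_3}\cdots b_{i_ki_1}.
\]
Since $k>n$, two of the indices coincide in each term. The sum therefore vanishes for $f=t_1\Theta$. Diagonalizable matrices are Zariski dense, so $z_n\in\kk_n$.

By the retraction $\pi\to F$, two monomials have the same image under $Y$ only if they differ by a cyclic permutation of the variables. Hence $Y(f)\ne0$ whenever the sum of the cyclic permutations of $f$ is nonzero. For $f=(t_1+\dots+t_k)t_1\Theta$, that sum is $(t_1+\dots+t_k)^2\Theta\ne0$. By \eqref{powersum}, $[\alpha,z_n]\ne0$.
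\end{proof}

\begin{thm}[Theorem \ref{Growth1}]\label{Growth2}
Let $I$ be an ideal of $\g$ generated by elements $z$ with $\delta(z)=0$ and $\ab(z)=0$. Then $I$ is not a congruence ideal, and there is $\lambda>1$ such that $d_I(L)\ge\lambda^L$ for all large $L$. For every $n$, the ideal $\kk_n$ contains a non-central ideal of this kind.
\end{thm}

\begin{proof}
By \eqref{primitive}, the generators of $I$ lie in $\ker\Phi$. Thus $I\subset\ker\Phi$, and $I$ is not a congruence ideal by Theorem \ref{Current2}(3).

Fix $m\ge2$, and suppose that $x=\sum_\epsilon c_\epsilon w_\epsilon$ is central modulo $I$. Then $[\alpha,x]\in I$. By Lemma \ref{coideal}, every functional in Lemma \ref{chains} vanishes on $[\alpha,x]$. Hence all the $c_\epsilon$ are zero. This shows that $d_I(Cm)\ge2^{m-1}$. Since $d_I$ is nondecreasing, it grows at least exponentially.

Finally, $\kk_n\subset\kk_1\subset\ker(\ab)$. So the ideal generated by the element $z_n$ of Lemma \ref{deep} is of the required kind. It is non-central and is contained in $\kk_n$.
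\end{proof}

\begin{remark}
Let $\Sigma'$ be obtained from $\Sigma$ by removing finitely many points or disks. The inclusion induces a surjection from the Goldman Lie algebra of $\Sigma'$ onto $\g$. Hence $R\otimes\h$ is also a quotient of the former, and parts (1) and (2) of Corollary \ref{Cor2} hold for every oriented surface of finite type and genus at least two.
\end{remark}

\begin{remark}
We have classified only the ideals that contain $\ker\Phi$, and Theorem \ref{Growth2} shows that smaller non-central ideals exist inside every $\kk_n$. We do not know whether every non-central ideal of $\g$ contains a non-central element of $\ker\delta$, nor whether $\g$ has a non-abelian simple quotient of exponential growth.
\end{remark}

\end{document}
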